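\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\title{An affine obstruction to $T_N$ configurations for the $p$-system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johansson and Tione proved that the set of matrices describing the genuinely
nonlinear $p$-system with one entropy contains neither $T_4$ nor $T_5$
configurations. This note gives a short proof from the definition: one
explicit affine function prevents the rank-one polygon of the configuration
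from closing up. The number of matrices plays no role, so the argument also
yields the recent extension to all $T_N$ configurations due to Krupa.
\end{abstract}

\maketitle

\section{Introduction}

Let $a:\R\to\R$ be increasing and strictly convex, and put
$F(v)=\int_0^v a(s)\,ds$. We consider the $p$-system together with the
conservation law for its physical entropy,
\begin{equation}\label{system}
\begin{cases}
\partial_t u-\partial_x(a(v))=0,\\
\partial_t v-\partial_x u=0,\\
\partial_t\left(\tfrac12u^2+F(v)\right)-\partial_x(a(v)u)=0.
\end{cases}
\end{equation}
Each equation says that a planar vector field is curl-free. Bounded weak
solutions therefore correspond locally to Lipschitz maps $\psi$, with values
in $\R^3$, such that almost everywhere
\begin{equation}\label{Ka}
(\partial_t\psi,\partial_x\psi)\in K_a:=\{G(u,v):u,v\in\R\},
\qquad
G(u,v):=\begin{bmatrix}a(v)&u\\ u&v\\ a(v)u&\frac12u^2+F(v)\end{bmatrix}.
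\end{equation}
Motivated by the work of R.~J.~DiPerna \cite{DIP}, B.~Kirchheim, S.~M\"uller
and V.~\v Sver\'ak \cite[Section 7]{KMS} asked about the compactness of
approximate solutions to this inclusion. Compactness fails for a set that
contains two matrices whose difference has rank one. More generally, it fails
for a set that contains a $T_N$ configuration (Definition \ref{deftn}), and
such configurations underlie the convex integration counterexamples of
\cite{MS,Sz1}. One is thus led to look for them in $K_a$.

\medskip

A.~Lorent and G.~Peng \cite{LP} showed that $K_a$ has no rank-one connections
and no $T_4$ configurations. C.~J.~P.~Johansson and R.~Tione \cite{JT} gave a
second proof for $T_4$ and excluded $T_5$. They start from the
characterization of $T_N$ configurations by minors \cite{Sz2,DDKT}, rewrite a
weighted cubic sum by means of summation identities, and then go through the
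$2^N$ sign patterns of the rank-one directions. Later, S.~G.~Krupa and
L.~Sz\'ekelyhidi \cite{KS} excluded $T_4$ configurations for a large class of
systems, and G.~Peng and A.~Vuolo \cite{PV} excluded a special class of $T_N$
configurations from $K_a$. Most recently, Krupa \cite{Kr} excluded $T_N$
configurations for every $N$ when the pressure $p=-a$ satisfies $p'<0<p''$.
Apart from regularity, this is the present setting after a reflection, see
Remark \ref{concave}. We prove the following statement.

\begin{theorem}\label{main}
Let $a:\R\to\R$ be increasing and strictly convex, and let $N\ge2$. Then no
$T_N$ configuration is contained in $K_a$.
\end{theorem}

The cases $N=4$ and $N=5$ give \cite[Theorems 1.1 and 1.2]{JT}. The further
hypotheses $a\in C^1$ and $a(0)=0$ made there are not needed.

What this note offers is the proof. We choose a matrix of the configuration
with the largest $v$, and write down an affine function that vanishes on the
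corresponding side of the polygon and is positive at all the other matrices.
Positivity is read off from a single identity, \eqref{identity} below. No
minors, weighted sums or sign patterns occur, and no outside result is used.

Several ingredients have appeared before. The row operation in \eqref{Z} is
the normalization of \cite{LP}, the trapezoid inequality \eqref{trap} is also
the way convexity enters \cite{JT}, and the matrices are ordered by $v$ in
\cite{PV}. The choice of $\mu$ in Section \ref{sets} is the classical
single-crossing device behind Chebyshev's inequality, and following an
inequality around the polygon is a standard way to use a $T_N$ configuration.
Priority for arbitrary $N$ belongs to \cite{Kr}, whose theorem prompted us to
look for an argument independent of $N$. We have seen the statement of that
theorem but not its proof, so we cannot compare the two arguments, and they
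may have ideas in common.

Section \ref{prel} contains the definition of $T_N$ configurations. The affine
function is constructed in Section \ref{sets}, and Theorem \ref{main} is
deduced in Section \ref{end}.

\subsection{Notation}
Vectors are columns, and $\xi\cdot\zeta$ is the Euclidean scalar product.
Observe that an increasing, strictly convex function on $\R$ is continuous and
strictly increasing.

\section{Background on $T_N$ configurations}\label{prel}

We use the definition adopted in \cite{JT}, which allows vanishing sides as
well as rank-one connections between the matrices.

\begin{definition}\label{deftn}
Distinct matrices $X_1,\dots,X_N\in\R^{3\times2}$, taken in this order, form a
\emph{$T_N$ configuration} if there are matrices $Q_1,\dots,Q_N$, matrices
$D_1,\dots,D_N$ of rank at most one, and numbers $k_1,\dots,k_N>1$ such that,
with $Q_{N+1}:=Q_1$,
\[
Q_{j+1}=Q_j+D_j\quad\text{and}\quad X_j=Q_j+k_jD_j
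\qquad\text{for }1\le j\le N.
\]
\end{definition}

In the notation of \cite{JT}, $Q_j=Q+D_1+\dots+D_{j-1}$, and $Q_{N+1}=Q_1$ is
the closing condition $\sum_jD_j=0$. The definition is invariant under cyclic
shifts of the indices. Eliminating $D_j$ gives
\begin{equation}\label{step}
Q_{j+1}=\Big(1-\frac1{k_j}\Big)Q_j+\frac1{k_j}X_j,
\end{equation}
where both coefficients are positive.

\section{Finite sets in $K_a$}\label{sets}

\begin{proposition}\label{separation}
Let $X_j=G(u_j,v_j)$, $1\le j\le N$, and suppose that for each $j\ge2$
\begin{equation}\label{top}
\text{either}\quad v_j<v_1,\qquad\text{or}\quad v_j=v_1\text{ and }u_j<u_1.
\end{equation}
Then for every $n\in\R^2\setminus\{0\}$ there is $\xi\in\R^3$ such that
\[
\xi\cdot(X_j-X_1)n>0\qquad\text{for all }j\ge2.
\]
\end{proposition}

\begin{proof}
The function $b(y):=a(v_1+y)-a(v_1)$ is strictly increasing and strictly
convex, with $b(0)=0$. Set
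\[
x_j:=u_j-u_1,\qquad y_j:=v_j-v_1\le0,\qquad z_j:=b(y_j),\qquad
g_j:=\int_0^{y_j}b(s)\,ds.
\]
A row operation, the same for all $j$, gives
\begin{equation}\label{Z}
R(X_j-X_1)=Z_j:=
\begin{bmatrix}z_j&x_j\\ x_j&y_j\\ x_jz_j&\frac12x_j^2+g_j\end{bmatrix},
\qquad\text{where }
R:=\begin{bmatrix}1&0&0\\0&1&0\\-u_1&-a(v_1)&1\end{bmatrix}.
\end{equation}
It suffices to find $\zeta\in\R^3$ with $\zeta\cdot Z_jn>0$ for $j\ge2$, and
to take $\xi=R^T\zeta$. Since a nonzero factor in $n$ can be absorbed in
$\zeta$, we may assume that $n=(1,0)$ or that $n=(\alpha,-1)$ with
$\alpha\in\R$.

If $n=(1,0)$, take $\zeta=(-1,-\varepsilon,0)$. By \eqref{top},
$\zeta\cdot Z_jn=-z_j-\varepsilon x_j$ is positive for all $j\ge2$ once
$\varepsilon>0$ is small.

If $n=(\alpha,-1)$, take $\zeta=(\alpha\mu,\mu,-2)$, with $\mu$ to be chosen.
Then
\begin{equation}\label{identity}
\begin{split}
\zeta\cdot Z_jn&=\mu(\alpha^2z_j-y_j)-2\alpha x_jz_j+x_j^2+2g_j\\
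&=(x_j-\alpha z_j)^2+(2g_j-y_jz_j)+(z_j-\mu)(y_j-\alpha^2z_j).
\end{split}
\end{equation}
For $j\ge2$, the first two terms of the last line have a positive sum. Indeed,
if $y_j=0$ their sum is $x_j^2>0$. If $y_j<0$, strict convexity gives
$b(ty_j)<tz_j$ for $0<t<1$, whence
\begin{equation}\label{trap}
2g_j=2y_j\int_0^1b(ty_j)\,dt>y_jz_j.
\end{equation}

It remains to make the third term nonnegative. This term equals
$(z_j-\mu)h(y_j)$, where $h(y):=y-\alpha^2b(y)$ is concave and
$h(y_1)=h(0)=0$. Let $y_m$ be the smallest of $y_1,\dots,y_N$ at which
$h\ge0$, and choose $\mu:=z_m$. If $y_j<y_m$, both factors are negative. If
$y_m\le y_j\le0$, both are nonnegative, the second by concavity.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{end}

Suppose that the matrices $X_j=G(u_j,v_j)$, $1\le j\le N$, form a $T_N$
configuration. They are distinct, so a cyclic shift of the indices achieves
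\eqref{top}. Since $D_1$ has rank at most one, $D_1n=0$ for some
$n\in\R^2\setminus\{0\}$. Take $\xi$ from Proposition \ref{separation} and
consider the affine function
\[
\ell(X):=\xi\cdot(X-X_1)n.
\]
It is positive at $X_2,\dots,X_N$. It vanishes at $Q_1$ and $Q_2$, because
these differ from $X_1$ by multiples of $D_1$. Applying $\ell$ to \eqref{step}
for $j=2,\dots,N$ in turn, we obtain
\[
\ell(Q_3)>0,\quad\dots,\quad\ell(Q_{N+1})>0.
\]
As $Q_{N+1}=Q_1$, this is a contradiction. \qed

\begin{remark}\label{concave}
The proof involves $a$ only between the smallest and the largest $v_j$, so
$a$ may be defined just on an open interval, with $F$ any primitive. The
theorem also holds for increasing, strictly concave $a$. In that case
$\tilde a(v):=-a(-v)$ is increasing and strictly convex, and changing the sign
of the first two rows maps $K_a$ onto $K_{\tilde a}$ and preserves $T_N$
configurations. This covers the pressure laws with $p'<0<p''$ of \cite{Kr}.
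Monotonicity alone does not suffice: an isolated inflection point of $a$
produces rank-one connections \cite[Proposition 4]{LP}, and \cite{Kr} exhibits
a $T_6$ configuration for a decreasing pressure without genuine nonlinearity.
\end{remark}

\end{document}
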